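\documentclass[a4paper,12pt]{article}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.5cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}{Corollary}[section]
\def\R{\mathbb R}
\def\C{\mathcal C}
\def\N{\mathcal N}
\def\J{\mathcal J}
\def\eps{\varepsilon}

\title{Ridge-Nehari solutions to the Swift--Hohenberg equation:\\ sharp thresholds and the critical dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\section{Introduction and set up}

Stationary states of the Swift--Hohenberg equation \cite{SH} with quadratic-cubic nonlinearity solve
\begin{equation}\label{SH}
(\Delta+1)^2u-\alpha u-\beta u^2+u^3=0 .
\end{equation}
We take $\alpha<0$, so that the zero state is linearly stable, and $\beta>0$. The question is how large $\beta$ must be to sustain a pattern depending on all $n$ variables.

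In several variables, most of what is known concerns low dimensions. Radial spots near $\alpha=0$ were constructed in \cite{LS,MS}. Planar hexagon patches were explored numerically in \cite{LSAC}, and computer-assisted proofs for particular parameters are given in \cite{CLN,XWX}. The survey \cite{BHL} has further references.

Kolonitskii, Lerman and Nazarov \cite{KLN}, building on \cite{LNN}, found a variational construction of periodic solutions. They fix a bounded convex polyhedron $\Omega\subset\R^n$ and solve \eqref{SH} in $\Omega_R=R\Omega$ under the \textbf{half-Neumann boundary conditions}
\begin{equation}\label{BC}
\frac{\partial u}{\partial\mathbf n}=\frac{\partial\Delta u}{\partial\mathbf n}=0 .
\end{equation}
Their \textbf{ridge-Nehari solution} is a solution that minimizes the energy on the ridge of the Nehari manifold (see Section \ref{S:aux}). If $\Omega$ is a \textbf{fundamental domain}, that is, a chamber of a reflection group, it extends to an entire solution.

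Call a function \textbf{irreducible} if none of its directional derivatives vanishes identically. Let $\beta_\Omega(\alpha)\in[0,\infty]$ be the infimum of the numbers $b>0$ with the following property: for each $\beta>b$, an irreducible ridge-Nehari solution exists in $\Omega_R$ for all large $R$. The main result of \cite{KLN} is that $\beta_\Omega(\alpha)\le\beta^*<\infty$ if $n\le7$, where $\beta^*$ always exceeds $2$. At the end of \cite[Section 3]{KLN} it is conjectured that
\begin{equation}\label{conj}
\beta_\Omega(\alpha)\le{\rm const}\cdot\sqrt{-\alpha}\qquad\text{for small }|\alpha| .
\end{equation}

We show that \textbf{$\beta_\Omega(\alpha)$ is finite if and only if $n\le24$}, for every $\Omega$ and every $\alpha<0$. As $\alpha\to-0$ we obtain the following orders.
\begin{center}
\begin{tabular}{llll}
dimension & polyhedron & $\beta_\Omega(\alpha)$ & Theorem\\ \hline
$n=1$ & any & $\asymp1$ & \ref{T:low}\\
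$n=2$ & any & $\asymp|\alpha|^{1/2}$ & \ref{T:low}\\
$n=3$ & any fundamental domain & $\asymp|\alpha|^{1/2}$ & \ref{T:low}\\
$3\le n\le24$ & any & $O(|\alpha|^{1/4})$ & \ref{T:up}\\
$5\le n\le11$ & a narrow pyramid & $\asymp|\alpha|^{1/4}$ & \ref{T:up}, \ref{T:no}\\
$12\le n\le24$ & any & $\asymp|\alpha|^{1/4}$ & \ref{T:up}, \ref{T:no}
\end{tabular}
\end{center}
Thus \eqref{conj} is true in the plane, and true in $\R^3$ for all domains that generate entire solutions. It is false for $n=1$ and for every $n\ge5$. We do not decide it for $n=4$ or for non-fundamental polyhedra in $\R^3$, and for $5\le n\le11$ our counterexamples are not fundamental domains. If one gives up minimality on the ridge, the conjectured range is available in every dimension $n\ge2$: there are infinitely many irreducible periodic solutions as soon as $\beta^2>\frac{135}8|\alpha|$ (Theorem \ref{T:mp}).

The exponents come from two competing patterns. A hexagon patch reaches the ridge when $\beta\gtrsim|\alpha|^{1/2}$, and for $n=2,3$ its energy has the optimal order. In higher dimensions a radial spot has less energy, but it reaches the ridge only when $\beta\gtrsim|\alpha|^{1/4}$. We make this precise by Fourier restriction estimates. Their use for ground states of fourth-order equations goes back to Lenzmann and Weth \cite{LW}. For the limits of applicability of the Nehari method in general, see \cite{Il}.

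Section \ref{S:aux} fixes the notation and states the auxiliary estimates. In Section \ref{S:ridge} we pass to a limit problem on cones and prove the bounds for $\beta_\Omega$. Entire solutions are constructed in Section \ref{S:entire}. The longer auxiliary proofs are in the Appendix.

\section{Auxiliary statements}\label{S:aux}

Put $\eps=\sqrt{-\alpha}$. Let $G$ be $\Omega_R$ or an open convex polyhedral cone, possibly $\R^n$. The Neumann Laplacian $A=-\Delta$ has the domain $\mathcal W(G)=\{u\in W^2_2(G):\partial_{\mathbf n}u=0\}$, and $\|\nabla^2u\|_2\le\|Au\|_2$ by convexity. Our \textbf{energy space} is $X(G)=\mathcal W(G)\cap L_4(G)$, which equals $\mathcal W(G)$ for $n\le8$. The \textbf{triple} of $u$ consists of
\[
Q[u]=\|(A-1)u\|_2^2+\eps^2\|u\|_2^2,\qquad T[u]=\int_Gu^3,\qquad D[u]=\int_Gu^4 .
\]
Set $E=\frac12Q-\frac13\beta T+\frac14D$ and $L=Q-\beta T+D$. By a solution of \eqref{SH}--\eqref{BC} we mean a critical point of $E$ on $X(G)$. Every solution has $L=0$. Since
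\begin{equation}\label{CS}
|T|\le\eps^{-1}\sqrt{QD},
\end{equation}
only the zero solution exists for $\beta<2\eps$.

The \textbf{ridge} is the union of $\N_-=\{u\ne0:L=0,\ D<Q\}$ and $\N_0=\{u\ne0:L=0,\ D=Q\}$. There $E=Q/6-D/12$, so
\begin{equation}\label{ridge}
\beta T\le2Q\le24E\quad\text{on the ridge},\qquad \beta T=2Q=2D=24E\quad\text{on }\N_0 .
\end{equation}
The inequality $\beta|t|^3\le t^4+\beta^{4-p}|t|^p$ gives
\begin{equation}\label{Lp}
Q[u]\le L[u]+\beta^{4-p}\|u\|_p^p,\qquad 2\le p\le3 .
\end{equation}

For a nonzero triple satisfying \eqref{CS}, consider the fibration $\varphi(t)=\frac12Qt^2-\frac13\beta Tt^3+\frac14Dt^4$. Let $\J$ be its value at the first positive critical point, and $\J=\infty$ if there is none. Minimizing $E$ on the ridge is the same as minimizing $\J$. By \cite[Section 3.2]{KLN}, $\J$ is finite exactly when $T>0$ and $s:=\beta T/(2\sqrt{QD})\ge1$, and then
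\begin{equation}\label{J}
\J=\frac{Q^3}{3\beta^2T^2}\,f(s),\qquad f(s)=\frac{1+3\sqrt{1-s^{-2}}}{(1+\sqrt{1-s^{-2}})^3}.
\end{equation}
The function $f$ decreases from $f(1)=1$ to $f(\infty)=\frac12$.

\begin{lemma}\label{L:fib}
1. If a triple with $\J<\infty$ is the sum of two nonzero triples satisfying \eqref{CS}, then one of them has strictly smaller $\J$.

2. Let $Q,\beta T,D$ depend smoothly on $\sigma$. Suppose that they lie on the ridge at $\sigma=0$ and that $L'(0)<0$. Then $\J(\sigma)=E(0)+\sigma E'(0)+o(\sigma)$ as $\sigma\to+0$.
\end{lemma}
\begin{proof}
1. At the first positive critical point $t_0$ of $\varphi=\varphi_1+\varphi_2$, one of the $\varphi_i'$ is nonpositive. Let $t_*\le t_0$ be the least positive critical point of either summand, say of $\varphi_1$. Then $\varphi_2(t_*)>0$, so $\varphi_1(t_*)<\varphi(t_*)\le\varphi(t_0)$.

2. If $L<0$ then $\J=\max_{[0,1]}\varphi$. At $\sigma=0$ this maximum is attained only at $t=1$.
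\end{proof}

\begin{lemma}\label{L:reg}
In any dimension, a weak solution of \eqref{SH} of class $W^2_{2,\rm loc}\cap L_{4,\rm loc}$ is real analytic.
\end{lemma}
See Appendix \ref{A:reg} for the proof.

\begin{corollary}\label{C:prod}
Let $u$ be a solution in $G$ and let $\mathcal V=\{e\in\R^n:\partial_eu\equiv0\}$. Then $G$ is the product of its projections onto $\mathcal V$ and $\mathcal V^\perp$. In particular, a nonzero solution in a cone is irreducible.
\end{corollary}
\begin{proof}
By even reflection, $u$ is analytic near interior points of any facet. Suppose that the normal $\mathbf n$ of the facet is not orthogonal to some $e\in\mathcal V$. The function $\partial_{\mathbf n}u$ vanishes on the facet and is constant along $e$, so it vanishes identically. Hence every normal lies in $\mathcal V$ or in $\mathcal V^\perp$. In a cone, $u\in L_2\setminus\{0\}$ then forces $\mathcal V=\{0\}$.
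\end{proof}

Fix a smooth function $0\le\psi\le1$, supported in $[0.9,1.1]$ and equal to $1$ near $1$. We write $u^\flat=\psi(A)u$ and $u^\sharp=u-u^\flat$. Note that $\|u^\sharp\|_{W^2_2}^2\le CQ[u]$ uniformly in $\eps$.

The next lemma says that for $n=2,3$ the cubic term is produced by a bounded part of the function.

\begin{lemma}\label{L:hex}
Let $\C$ be a convex cone in $\R^2$, or a tangent cone of a fundamental domain in $\R^3$. Let $\eps\le1$, $V=\eps^{-(n+2)/2}$ and $K\ge1$. If $u\in X(\C)$ and $Q[u]\le\eps^2V$, then there is $\tilde u\in X(\C)$ with
\[
Q[\tilde u]\le Q[u],\qquad\|\tilde u\|_\infty\le CK,\qquad|T[u]-T[\tilde u]|\le C(K^{-1/7}+\eps^{1/4})V .
\]
The constant $C$ depends only on $\C$.
\end{lemma}
See Appendix \ref{A:hex} for the proof.

In higher dimensions we use estimates of Stein--Tomas type. We need to follow their constants for the pyramids
\[
\Pi_\delta=\C_\delta\cap\{x_n<1\},\qquad\C_\delta=\{x:0<x_i<\delta x_n,\ i=1,\dots,n-1\}.
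\]

\begin{lemma}\label{L:ST}
Let $n\ge3$, $p_n:=\frac{2(n+1)}{n-1}<p\le\frac{2n}{n-2}$ and $M[u]=Q[u]/\eps$. On any convex polyhedral cone,
\begin{equation}\label{ST}
\|u\|_p^2\le CM[u],\qquad\text{and, if }n=5,\qquad|T[u]|^{2/3}\le CM[u],
\end{equation}
with $C$ independent of $\eps$. For the tangent cones of $\Pi_\delta$ other than $\C_\delta$, the constant is uniform in small $\delta$. On $\C_\delta$, for functions with zero mean on every sphere $|x|=r$, the constant is $O(\delta^{-5/4})$.
\end{lemma}
See Appendix \ref{A:ST} for the proof. By the kernel bounds recalled there, a function $v$ with $A$-spectrum in $[0,N]$ satisfies $\|v\|_q\le C_N\|v\|_p$ for $q\ge p$. Hence for such functions
\begin{equation}\label{STN}
\|v\|_q^2\le C_{N,q}\,Q[v]/\eps,\qquad p_n<q\le\infty .
\end{equation}

\section{Ridge-Nehari solutions of the half-Neumann problem}\label{S:ridge}

\subsection{The limit problem}

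The polyhedron $\Omega$ has finitely many tangent cones, $\R^n$ among them. We place their vertices at the origin and put
\[
\ell(\beta)=\inf\{\J[u]:0\ne u\in X(\C),\ \C\text{ a tangent cone of }\Omega\}.
\]
A \textbf{limit minimizer} is a function $U$ on the ridge in a tangent cone with $E[U]=\ell(\beta)$. Radial cut-offs preserve the boundary condition. So any $u\in X(\C)$ is a limit of compactly supported functions, each of which can be transplanted to $\Omega_R$ for large $R$.

\begin{lemma}\label{L:cc}
Let each $G_j$ be a tangent cone or a domain $\Omega_{R_j}$, where $R_j\to\infty$. Let $\beta_j\to\beta$, and let $u_j\in X(G_j)$ lie on the ridge for $\beta_j$. Then $\liminf E[u_j]\ge\ell(\beta)>0$. If $E[u_j]\to\ell(\beta)<\infty$, then after shifts a subsequence converges to a limit minimizer, weakly on bounded sets and with convergence of triples. In particular, $\ell$ is lower semicontinuous, and it is attained when finite.
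\end{lemma}
\begin{proof}
Let $\Sigma$ be the set of limits of triples of functions $v_j\in X(G_j)$, over all such sequences $G_j$. It is closed and invariant under $(Q,T,D)\mapsto(t^2Q,t^3T,t^4D)$. By \eqref{Lp} with $p$ close to $2$ and the Sobolev inequality, $Q$ is bounded away from zero on the ridge triples of $\Sigma$. So $\inf_\Sigma\J$ is positive and, if finite, is attained at a ridge triple.

Let $v_j$ be any sequence realizing such a triple. By \eqref{Lp}, $\|v_j\|_p$ stays away from zero. Lions' lemma \cite{Lions} gives points $x_j$ such that the $L_2$-norm of $v_j$ on the unit ball about $x_j$ stays away from zero. Along a subsequence, each facet hyperplane of $G_j$ either remains at bounded distance from $x_j$ or recedes to infinity. Those of the first kind have a common point: for $G_j=\Omega_{R_j}$, the corresponding hyperplanes of $\Omega$ contain $\lim x_j/R_j$. Move $x_j$ by a bounded amount into their intersection and take it as the origin. Then $G_j$ agrees with a fixed tangent cone $\C$ on balls of radii $\rho_j\to\infty$, and we may assume that $v_j\to U\in X(\C)\setminus\{0\}$ weakly and almost everywhere.

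Let $\chi_j$ be a radial cut-off on the scale $\rho_j$. By the Brezis--Lieb lemma \cite{BL}, the minimizing triple is the sum of the triple of $U$ and the limit of the triples of $v_j-\chi_jU$. Both belong to $\Sigma$, so the second is zero by Lemma \ref{L:fib}. Thus $\inf_\Sigma\J=\J[U]\ge\ell(\beta)$. The opposite inequality is obvious. Finally, by \eqref{ridge} and \eqref{Lp}, the triples of a subsequence of $u_j$ with bounded energy accumulate at ridge triples of $\Sigma$. All claims follow.
\end{proof}

\begin{lemma}\label{L:EL}
Let $U\in\N_0$ be a limit minimizer. Then for some $b\in[1,\frac32]$, in the weak sense,
\begin{equation}\label{EL}
(\Delta+1)^2U+\eps^2U-b\beta U^2+(2b-1)U^3=0 .
\end{equation}
If $n\le24$, then also
\begin{equation}\label{Poh}
\|\nabla U\|_2^2\le(1+\eps^2)\|U\|_2^2 .
\end{equation}
\end{lemma}
\begin{proof}
Consider the curves $(U+\sigma h)(e^{-\sigma\tau}x)$ with $h\in X$, $\tau\in\R$. The derivatives $E'(0)$ and $L'(0)$ are linear in $(h,\tau)$. By Lemma \ref{L:fib}, $L'(0)<0$ implies $E'(0)\ge0$. Hence either $L'(0)\equiv0$, or $E'(0)+\lambda L'(0)\equiv0$ for some $\lambda\ge0$. In both cases
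\[
F=\tfrac12Q-\tfrac b3\beta T+\tfrac{2b-1}4D
\]
is stationary along all these curves, with $b=\frac32$ or $b=\frac{1+3\lambda}{1+2\lambda}$ respectively. Taking $\tau=0$ gives \eqref{EL}. Taking $h=0$ and using \eqref{ridge}, we get
\[
\|\Delta U\|_2^2-\|\nabla U\|_2^2=\frac n2F[U]=\frac{n(3-2b)}{24}\,Q[U].
\]
For $n\le24$ the right-hand side is at most $Q[U]=\|\Delta U\|_2^2-2\|\nabla U\|_2^2+(1+\eps^2)\|U\|_2^2$.
\end{proof}

The next two lemmata connect the limit problem with $\beta_\Omega$.

\begin{lemma}\label{L:yes}
Suppose that $\ell(\beta)<\infty$ and that no limit minimizer lies in $\N_0$. Then for large $R$ the energy attains its minimum on the ridge in $\Omega_R$, and every minimizer is an irreducible solution.
\end{lemma}
\begin{proof}
A limit minimizer has $s>1$, so $\J$ is continuous at its triple. After transplantation we see that the infimum on the ridge in $\Omega_R$ is at most $\ell(\beta)+o(1)$.

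For fixed $R$, a minimizing sequence is bounded in $X(\Omega_R)$. A subsequence converges in $L_2$ and in $L_3$, and the limit is nonzero by \eqref{Lp}. The Brezis--Lieb remainder has $T=0$, so it vanishes by Lemma \ref{L:fib}. Thus a minimizer $U_R$ exists.

By Lemma \ref{L:cc}, any sequence of minimizers with $R\to\infty$ has a subsequence converging to a limit minimizer $U\in\N_-$. Hence $U_R\in\N_-$ for large $R$. Then $dL[U_R]U_R=D-Q\ne0$ and $dE[U_R]U_R=0$, so the Lagrange multiplier is zero and $U_R$ is a solution. The limit $U$ is a solution too. If the $U_R$ were reducible along a sequence, so would be $U$, against Corollary \ref{C:prod}.
\end{proof}

We record two upper bounds for $\ell$. Let $\eps\le\eps_0$. For a fixed, sufficiently wide bump $\phi\ge0$, the function $\phi(\sqrt\beta\,x)$ has $s>1$ when $\beta$ is large. So \eqref{J} gives
\begin{equation}\label{bubble}
\ell(\beta)\le C\beta^{4-n/2},\qquad\beta\ge C .
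\end{equation}
Next, let $n\ge4$, and let $\Phi$ be the Fourier transform of the normalized measure $\varsigma$ on the unit sphere. Then $\Delta\Phi+\Phi=0$ and $|\Phi|+|\nabla\Phi|\le C(1+|x|)^{-(n-1)/2}$. Also $\int\Phi^3=(2\pi)^n\int\varsigma*\varsigma\,d\varsigma>0$. Cutting $\Phi$ off at $|x|\asymp1/\eps$, we get a radial function with $Q\le C\eps$, $T\ge c$ and $D\le C$. (If $\eps$ is not small, take a fixed radial bump.) Restricting it to a tangent cone that occupies the fraction $\omega$ of the sphere, we obtain
\begin{equation}\label{spot}
\ell(\beta)\le C\omega\,\eps^3\beta^{-2},\qquad\beta\ge\kappa_0\sqrt\eps .
\end{equation}
Here $C$ and $\kappa_0$ depend only on $n$ and $\eps_0$.

\begin{lemma}\label{L:no}
The function $\beta^8\ell(\beta)$ is finite and nondecreasing on $(\beta_\Omega,\infty)$.
\end{lemma}
\begin{proof}
Let $\beta>\beta_\Omega$ and $\ell(\beta)<\infty$, and take $\beta_j\downarrow\beta$. With the parameter $\beta_j$, a limit minimizer for $\beta$ has $s>1$ and $\J<\ell(\beta)$. Hence there are $R_j\to\infty$ and ridge-Nehari solutions in $\Omega_{R_j}$, for $\beta_j$, with energy below $\ell(\beta)$. By Lemma \ref{L:cc} they converge to a limit minimizer $U$ with $dE[U]=0$.

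We have $dL[U]\ne0$. Otherwise $2dE[U]-dL[U]=0$ would give $\beta U^2=2U^3$, which is impossible for a nonzero function in $W^1_2(\C)$. Choose $h$ with $dL[U]h<-T[U]$. Apply Lemma \ref{L:fib} to $U+\sigma h$ with the parameter $\beta-\sigma$. By \eqref{ridge},
\[
\ell(\beta-\sigma)\le\ell(\beta)+\tfrac\sigma3T[U]+o(\sigma)\le\ell(\beta)(1+8\sigma/\beta)+o(\sigma).
\]
So $g(\beta)=\beta^8\ell(\beta)$ satisfies $g(\beta-\sigma)\le g(\beta)+o(\sigma)$.

Now let $\beta_\Omega<\beta'<\beta''$, $g(\beta'')<\infty$ and $\eta>0$. The set of $\beta\in[\beta',\beta'']$ with $g(\beta)\le g(\beta'')+\eta(\beta''-\beta)$ is closed by lower semicontinuity. By the last estimate, its least point is $\beta'$. Thus $g(\beta')\le g(\beta'')$. Finiteness follows from \eqref{bubble}.
\end{proof}

This proof uses neither irreducibility nor existence for all large $R$. Our lower bounds therefore hold even if one only asks for ridge-Nehari solutions along some sequence $R\to\infty$.

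\subsection{Dimensions one, two and three}

Let $k_1,k_2,k_3$ be unit vectors in the $(x_1,x_2)$-plane with zero sum, and let $H(x)=\sum_i\cos(k_i\cdot x)$. The mean values of $H^2$, $H^3$, $H^4$ are $\frac32$, $\frac32$, $\frac{45}8$.

\begin{theorem}\label{T:low}
Let $|\alpha|$ be sufficiently small.

1. If $n=2$, or if $n=3$ and $\Omega$ is a fundamental domain, then
\[
2\sqrt{-\alpha}\le\beta_\Omega(\alpha)\le C(\Omega)\sqrt{-\alpha}.
\]

2. If $n=1$, then $0<c\le\beta_\Omega(\alpha)\le C$.
\end{theorem}
\begin{proof}
1. The lower bound follows from \eqref{CS}. Take a bump $\phi\ge0$ and the function $\phi(\eps x_1,\eps x_2,\sqrt\eps\,x_3)H(x)$, omitting $x_3$ if $n=2$. It has $Q\asymp\eps^2V$ and $T\asymp D\asymp V$, where $V=\eps^{-(n+2)/2}$. Therefore
\begin{equation}\label{patch}
\ell(\beta)\le C\eps^6V\beta^{-2},\qquad\beta\ge C\eps .
\end{equation}
Suppose that a limit minimizer lies in $\N_0$, and let $u$ be its positive multiple with $Q[u]=\eps^2V$. Since $s=1$, we have $\ell(\beta)=\eps^6V^3/(3\beta^2T[u]^2)$. So $T[u]\ge cV$ by \eqref{patch}.

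Lemma \ref{L:hex}, with a large $K$ independent of $\eps$ and $\beta$, gives $\tilde u$ such that
\[
Q[\tilde u]\le\eps^2V,\qquad T[\tilde u]\ge0.9\,T[u],\qquad D[\tilde u]\le\|\tilde u\|_\infty^2\|\tilde u\|_2^2\le CK^2V .
\]
This function has $s\ge c\beta/(K\eps)$. If $\beta/\eps$ exceeds a constant, then $f(s)<0.81$, and \eqref{J} gives $\J[\tilde u]<\ell(\beta)$. This is impossible, so Lemma \ref{L:yes} applies.

2. Extend $u$ from an interval to an even periodic function. Three frequencies close to $\pm1$ cannot sum to zero, so $T[u^\flat]=0$. Since $\|u^\flat\|_4\le C\|u\|_4$, we get $|T[u]|\le C\|u^\sharp\|_2\|u\|_4^2\le C\sqrt{QD}$. Thus the ridge is empty for $\beta<c$.

On the line, $\phi(\eps x)(\cos x+\eps)$ has $Q\asymp\eps$, $T\asymp1$ and $D\asymp\eps^{-1}$. Hence $\ell(\beta)\le C\eps^3\beta^{-2}$ for $\beta\ge C$. On the other hand, $\|U\|_\infty^2\le C\|\hat U\|_1^2\le CQ/\eps$, so on $\N_0$ we have $Q=D\le C\eps^{-3}Q^2$. For $\beta$ above a constant these bounds are incompatible, and Lemma \ref{L:yes} applies.
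\end{proof}

\subsection{Existence up to dimension 24}

\begin{theorem}\label{T:up}
If $n\le24$, then $\beta_\Omega(\alpha)<\infty$ for all $\alpha<0$. If $3\le n\le24$ and $|\alpha|\le\eps_0^2$, then $\beta_\Omega(\alpha)\le C(\Omega,\eps_0)|\alpha|^{1/4}$.
\end{theorem}
\begin{proof}
By Lemma \ref{L:yes}, it suffices to exclude limit minimizers $U\in\N_0$. Write $Q=Q[U]$, so that $Q=D[U]=\frac12\beta T[U]=12\ell(\beta)$.

Let $n\le3$. If $\eps$ stays in a compact subset of $(0,\infty)$, then $Q=D[U]\le CQ^2$, while a fixed test function gives $Q\le C\beta^{-2}$. So $\beta$ is bounded. If $n=3$ and $\eps$ is small, Lemma \ref{L:ST} gives $Q\le\|U\|_2\|U\|_6^3\le C\eps^{-5/2}Q^2$. The bound \eqref{patch} holds for any $\Omega$ and gives $Q\le C\eps^{7/2}\beta^{-2}$. Hence $\beta^2\le C\eps$.

Now let $n\ge4$. Suppose that such minimizers exist along a sequence with $\eps\le\eps_0$ and $\beta^2/\eps\to\infty$. By \eqref{spot},
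\begin{equation}\label{small}
\beta^2Q\le C\eps^3,\qquad Q=o(\eps^2).
\end{equation}
For $N\ge4$ write $U=v_N+w_N$, where $v_N=\mathbf 1_{[0,N]}(A)U$. By \eqref{STN} and \eqref{small}, for fixed $N$,
\begin{equation}\label{vw}
D[v_N]=o(Q),\qquad D[w_N]=Q+o(Q),\qquad\|w_N\|_2\le2N^{-1}Q^{1/2}.
\end{equation}
If $n\le8$, the Sobolev inequality gives $D[w_N]\le CQ^2=o(Q)$, a contradiction. So let $9\le n\le24$.

\emph{Step 1: $\beta\to\infty$.} Testing \eqref{EL} with $w_N$ gives
\[
Q-o(Q)\le\tfrac32\beta\|U\|_4^2\|w_N\|_2\le3\beta Q/N,
\]
and $N$ is arbitrary.

\emph{Step 2: $Q[v_N]=o(Q)$ for every $N$.} Passing to a subsequence, let $Q[w_N]/Q\to q_N$ for integer $N$. Then $q_N\downarrow q$, and we must show that $q=1$. Call a quantity negligible if its ratio to $Q$ tends to zero when we pass to the limit first along the sequence and then in $N$.

Let $z$ have spectrum in $[4,\infty)$, with $Q[z]\le Q$ and $D[z]\le2Q$. Then
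\begin{equation}\label{z3}
\beta\|z\|_3^3\le C\sqrt{Q[z]\,Q}.
\end{equation}
For $n\le12$ this follows from $W^2_2\subset L_3$ and \eqref{small}. For $n>12$ take $p=\frac{2n}{n-4}<3$. The Sobolev inequality and \eqref{bubble} give $\beta^{4-p}\|z\|_p^p\le CQ[z]$, and we interpolate between $L_p$ and $L_4$.

By \eqref{STN} and \eqref{small}, also $\beta\|v_4\|_3^3\le CQ$. Thus $\beta\|v_N\|_3^3$ and $\beta\|w_N\|_3^3$ are eventually at most $CQ$, with $C$ independent of $N$. We claim that
\[
\beta\int\big(v_N^2|w_N|+|v_N|w_N^2\big)
\]
is negligible. Write $w_N=z+w_{N'}$ with $N'>N$. By \eqref{z3} and H\"older's inequality, $z$ contributes at most $C(q_N-q+o(1))^{1/6}Q$. By \eqref{STN}, \eqref{small} and \eqref{vw}, $w_{N'}$ contributes at most $C_NQ/N'$. Letting $N'\to\infty$ proves the claim.

Testing \eqref{EL} with $v_N$ now shows that $Q[v_N]-b\beta T[v_N]$ is negligible. Since $b\ge1$, up to negligible terms
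\[
\beta T[w_N]\ge2Q-Q[v_N]=(1+q)Q .
\]
In the limit, the fibration of $w_N$ divided by $Q$ therefore has derivative at most $t(t-q)(t-1)$. If $q<1$, this is negative on $(q,1)$. Then, up to negligible terms,
\[
\J[w_N]\le Q\int_0^qt(t-q)(t-1)\,dt=\frac{q^3(2-q)}{12}\,Q .
\]
As $q^3(2-q)<1$, this contradicts $\ell(\beta)=Q/12$. Hence $q=1$. By \eqref{vw} it also follows that $\|w_N\|_2^2=o(Q)$ for every $N$.

\emph{Step 3.} Fix $N\ge4(1+\eps_0^2)$ and drop the index. Put $M=Q[v]/\eps$. Testing \eqref{EL} with $v$ and using \eqref{STN}, we get
\[
Q[v]\le C\beta M^{3/2}+CM^2+CM^{1/2}\|w\|_2\big(\beta\|w\|_2+Q^{1/2}\big).
\]
The first two terms are $o(Q[v])$ by Step 2 and \eqref{small}. The bracket is $o(\beta Q^{1/2})=o(\eps^{3/2})$ by Steps 1 and 2. Hence
\[
\|v\|_2\le\eps^{-1}Q[v]^{1/2}=o(\|w\|_2).
\]
So $\|\nabla U\|_2^2\ge N\|w\|_2^2=(N-o(1))\|U\|_2^2$, which contradicts \eqref{Poh}.
\end{proof}

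\subsection{Nonexistence of ridge-Nehari solutions}

\begin{theorem}\label{T:no}
1. If $n\ge25$, then $\beta_\Omega(\alpha)=\infty$ for all $\Omega$ and all $\alpha<0$.

2. If $n\ge12$, then $\beta_\Omega(\alpha)\ge c(\Omega)|\alpha|^{1/4}$ for small $|\alpha|$, where $c(\Omega)>0$.

3. The same bound holds if $5\le n\le11$ and $\Omega=\Pi_\delta$ with sufficiently small $\delta$.
\end{theorem}
\begin{proof}
1. By \eqref{bubble}, $0<\beta^8\ell(\beta)\le C\beta^{12-n/2}\to0$ as $\beta\to\infty$. Apply Lemma \ref{L:no}.

In the other two parts, suppose that $\beta_\Omega<\beta:=\kappa\sqrt\eps$ with $\kappa<\kappa_0$. Lemma \ref{L:no}, together with \eqref{spot} at $\kappa_0\sqrt\eps$, gives a limit minimizer $U$ for $\beta$ with
\begin{equation}\label{k8}
Q[U]=\omega\mu\,\eps^2,\qquad0<\mu\le C\kappa^{-8}.
\end{equation}

2. Take $\omega=1$. Since $p_n<\frac{12}5$, Lemma \ref{L:ST} applies with some $p<\frac{12}5$. With \eqref{Lp} it gives $\mu\le C\kappa^{4-p}\mu^{p/2}$, that is, $\mu\ge c\kappa^{-2(4-p)/(p-2)}$. As $2(4-p)/(p-2)>8$, this contradicts \eqref{k8} for small $\kappa$.

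3. Let $\omega\asymp\delta^{n-1}$ correspond to $\C_\delta$. We first fix $\kappa$ depending only on $n$, then $\delta$, and then let $\eps\to0$. The function $u=U/\sqrt\eps$ satisfies
\begin{equation}\label{scaled}
M[u]=\omega\mu,\qquad D[u]\le\omega\mu,\qquad\omega\mu+D[u]=\kappa T[u].
\end{equation}
Write $u=u_0+v$. Here $u_0$ is the spherical mean of $u$ if its cone is $\C_\delta$, and $u_0=0$ otherwise. Let $z$ be the radial extension of $u_0$ to $\R^n$. By orthogonality and Jensen's inequality,
\[
M[z]\le\mu,\qquad\omega D[z]\le D[u],\qquad M[v]\le\omega\mu,\qquad D[v]\le16\omega\mu .
\]
The function $z^\flat$ is a superposition of the functions $\Phi(\rho x)$ with $\rho$ near $1$. The Cauchy inequality in $\rho$ gives
\begin{equation}\label{rad}
|z^\flat(x)|\le C_1\sqrt\mu\,(1+|x|)^{-(n-1)/2},\qquad\text{while}\qquad\|z^\sharp\|_{W^2_2}\le C\sqrt{\eps\mu},
\end{equation}
with $C_1=C_1(n)$. In particular $\|z\|_q\le C\sqrt\mu$ for $\frac{2n}{n-1}<q\le3$.

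We claim that for fixed $\kappa$, uniformly in $\eps\le1$,
\begin{equation}\label{nonrad}
|T[u]-\omega T[z]|=o(\omega\mu)\qquad\text{as }\delta\to0 .
\end{equation}
For $n\ge6$ take $p<3$ in Lemma \ref{L:ST}. Since $(n-1)(\frac p2-1)>2$, we have
\[
\|v\|_p^p\le C(\delta^{-5/4}\omega\mu)^{p/2}\le C_\kappa\delta^{1/8}\omega\mu .
\]
Interpolation with $L_4$ gives $\|v\|_3^3=o(\omega\mu)$. As $\|u_0\|_3^3\le C_\kappa\omega\mu$, this proves \eqref{nonrad}. For $n=5$ we have $\omega\asymp\delta^4$ and $\int u_0^2v=0$, and Lemma \ref{L:ST} gives
\[
|T[v]|\le C_\kappa\delta^{1/8}\omega\mu,\qquad\int|u_0|v^2\le\|u_0\|_{8/3}\|v\|_{16/5}^2\le C_\kappa\delta^{1/4}\omega\mu .
\]
This proves the claim.

For small $\delta$, \eqref{scaled} and \eqref{nonrad} imply $\frac\mu2+D[z]\le\kappa T[z]$. Suppose that this happens along a sequence $\eps\to0$. We may assume that $\mu\to\mu_*$. By \eqref{rad}, a subsequence of $z/\sqrt\mu$ converges in $L_3(\R^n)$. The limit is a bounded radial function annihilated by $\Delta+1$, so it equals $a\Phi$ with $|a|\le C_1$. Put $y=\sqrt{\mu_*}\,a^2$. Fatou's lemma gives
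\[
\tfrac12+D[\Phi]\,y^2\le\kappa\,C_1T[\Phi]\,y .
\]
This is impossible if $\kappa$ was chosen with $(\kappa C_1T[\Phi])^2<2D[\Phi]$.
\end{proof}

\section{Construction of entire solutions}\label{S:entire}

If $\Omega$ is a fundamental domain, even reflections extend a solution in $\Omega_R$ to a periodic weak solution in $\R^n$ \cite[Section 4]{KLN}. It is analytic by Lemma \ref{L:reg}. So Theorems \ref{T:low} and \ref{T:up} give irreducible entire solutions for every fundamental domain with $n\le24$ and all large $R$. For small $|\alpha|$ it suffices that $\beta>C|\alpha|^{1/2}$ if $n=2,3$, and that $\beta>C|\alpha|^{1/4}$ if $n\ge4$.

Theorem \ref{T:no} concerns minimization on the ridge. Other irreducible solutions exist in the whole conjectured range.

\begin{theorem}\label{T:mp}
Let $n\ge2$, $\alpha<0$ and $\beta^2>\frac{135}8|\alpha|$. Suppose that $\Omega$ is not an orthogonal product of polyhedra of lower dimensions. Then for all large $R$ the problem \eqref{SH}--\eqref{BC} in $\Omega_R$ has an irreducible solution with energy in $(0,C]$, where $C$ does not depend on $R$. In particular, \eqref{SH} has infinitely many pairwise noncongruent irreducible periodic solutions in $\R^n$.
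\end{theorem}
\begin{proof}
The mean energy density of $tH$ is $\frac34\eps^2t^2-\frac12\beta t^3+\frac{45}{32}t^4$. By assumption it is negative for some $t$. (This is the familiar leading-order Maxwell point of hexagons, cf.\ \cite{LSAC}.) Cutting $tH$ off outside a large ball, we get $v\in C_0^\infty(\R^n)$ with $E[v]<0$. A shift of $v$ belongs to $X(\Omega_R)$ for large $R$.

For $p>2$ close to $2$ we have $\beta|t|^3\le\frac12t^4+C|t|^p$. Hence $E\ge\frac12Q-CQ^{p/2}+\frac1{12}D$, so $E$ is bounded away from zero on a small sphere in $X(\Omega_R)$. Since $E$ is coercive, a Palais--Smale sequence $u_j$ has a subsequence that converges to some $u$ weakly in $X$ and strongly in $L_3$. It converges strongly in $X$, because
\[
(dE[u_j]-dE[u])(u_j-u)\ge Q[u_j-u]+\tfrac14D[u_j-u]-o(1).
\]
The mountain pass theorem \cite{AR} gives a solution with energy in $(0,\max_{0\le t\le1}E[tv]]$.

There are at most three constant solutions, and their energies are proportional to $R^n$. So our solution is nonconstant for large $R$, and it is irreducible by Corollary \ref{C:prod}. Finally, take the fundamental simplex $\{0<x_1<\dots<x_n<1\}$. The mean energy densities of the resulting entire solutions are positive and tend to zero, so they take infinitely many values.
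\end{proof}

\section{Appendix}

\subsection{Proof of Lemma \ref{L:reg}}\label{A:reg}

We use an auxiliary function in the manner of Tomi \cite{Tomi}. Write the equation as $\Delta^2u+g'(u)=h$, where $g(t)=\frac12t^2+\frac14t^4$ and $h=-2\Delta u-\eps^2u+\beta u^2$. Put $P=\frac12(\Delta u)^2+g(u)$. For a smooth solution and any smooth convex $g$,
\begin{equation}\label{P}
\Delta P=|\nabla\Delta u|^2+g''(u)|\nabla u|^2+h\Delta u\ge h\Delta u .
\end{equation}
To justify the inequality for a weak solution, fix a ball $\mathcal B$. Take smooth $h_k\to h$ in $L_2(\mathcal B)$, and smooth convex $0\le g_k\uparrow g$ with $g_k''$ bounded. Let $u_k$ minimize $\int_{\mathcal B}\big(\frac12(\Delta v)^2+g_k(v)-h_kv\big)$ over $v\in u+\mathring W^2_2(\mathcal B)$. These functions are smooth in $\mathcal B$.

The limiting functional is strictly convex, and its minimizer is $u$. Comparison with $u$ and Fatou's lemma show that $u_k\to u$ weakly and that the minimal values converge. Hence $\Delta u_k\to\Delta u$ in $L_2$ and $g_k(u_k)\to g(u)$ in $L_1$.

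So \eqref{P} passes to the limit, and $-\Delta P\le|h\Delta u|\le CP$ in distributions. Then $P(x)\cosh(\sqrt C\,t)$ is subharmonic in $(x,t)$. Therefore $P$, and with it $u$, is locally bounded. Standard elliptic theory gives analyticity.\hfill$\square$

\subsection{Proof of Lemma \ref{L:hex}}\label{A:hex}

For $n=3$, extend $u$ to $\R^3$ by reflections and let $\hat u$ be the Fourier transform. For a sector of angle $\Theta$, extend $u$ evenly and $2\Theta$-periodically in the polar angle. For the whole plane take $\Theta=\pi$ and do not extend. In both cases expand $u=\sum u_\nu(r)e^{i\nu\vartheta}$ over $\nu\in\frac\pi\Theta\mathbb Z$, and put
\[
\hat u(\rho,\vartheta)=\sum_\nu e^{-i\pi|\nu|/2}e^{i\nu\vartheta}\int_0^\infty u_\nu(r)J_{|\nu|}(\rho r)\,r\,dr .
\]
This transform is unitary and turns $A$ into multiplication by $\rho^2$. Up to factors of constant modulus, its kernel is the Schr\"odinger kernel of a flat cone at a fixed time, which is bounded by Ford's dispersive estimate \cite{Ford}. Thus, in both dimensions,
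\[
\|u\|_\infty\le C\|\hat u\|_1\le C\eps^{-1/2}Q[u]^{1/2}.
\]
It follows that
\[
|T[u]-T[u^\flat]|\le C\|u^\sharp\|_2\|u\|_2\|\hat u\|_1\le C\eps^{-3/2}Q[u]^{3/2}\le C\eps^{1/4}V .
\]
So we may replace $u$ by $u^\flat$.

Define $w$ by $\hat w=\hat u\,\mathbf 1_{\{|\hat u|\le V/K\}}$, and let $\tilde u=\operatorname{Re}(u-w)$. This preserves the reflection symmetries. We have $Q[\tilde u]\le Q[u]$ and $\|\tilde u\|_\infty\le CKV^{-1}\|\hat u\|_2^2\le CK$. Also $T[u]-T[\tilde u]=\operatorname{Re}\int w(u^2+u\tilde u+\tilde u^2)$. It remains to prove that
\begin{equation}\label{tri}
\Big|\int u_1u_2u_3\Big|\le CK^{-1/7}V\qquad\text{for }u_1=w,\quad u_2,u_3\in\{u,\tilde u\}.
\end{equation}
Split each $\hat u_i$ into dyadic shells $\frac{s_i}2<|\rho-1|\le s_i$ with $s_i\ge\eps$, the first shell being $|\rho-1|\le\eps$. Fix one shell for each $i$.

For $n=3$ the integral is bounded by $C\Lambda$, where $\Lambda=\int f_1(\xi_1)f_2(\xi_2)f_3(\xi_3)\,d\Gamma$, $f_i=|\hat u_i|$, and $\Gamma$ is Lebesgue measure on $\xi_1+\xi_2+\xi_3=0$ restricted to the shells.

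For $n=2$ we use the formula of Gervois and Navelet \cite{GN}: for real $\mu,\nu\ge0$,
\[
\int_0^\infty J_\mu(\rho_1r)J_\nu(\rho_2r)J_{\mu+\nu}(\rho_3r)\,r\,dr=\frac{\cos(\mu\gamma_2-\nu\gamma_1)}{2\pi S}.
\]
Here $S>0$ is the area of the triangle with sides $\rho_i$, and $\gamma_i$ is the angle opposite $\rho_i$. Only modes with $\nu_1+\nu_2+\nu_3=0$ interact. Split each $\hat u_i$ into its parts with $\nu\ge0$ and $\nu<0$. These projections are bounded in $L_p$ for $1<p<\infty$, and we let $f_i$ be the modulus of one such part. For fixed signs, the cosine and the factors $e^{i\pi|\nu_i|/2}$ act as shifts in $\vartheta$. So the integral is bounded by finitely many terms $C\Lambda$, where now
\[
\Lambda=\int f_1f_2f_3\,d\Gamma:=\int\prod_if_i(\rho_i,\vartheta+\phi_i)\,d\vartheta\,d\rho_1d\rho_2d\rho_3,\qquad\phi_i-\phi_j=\pm\gamma_k+{\rm const}.
\]
Here and below $\{i,j,k\}=\{1,2,3\}$. Note that $\partial\gamma_k/\partial\rho_k\asymp1$.

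In both dimensions,
\begin{equation}\label{pair}
\int F(\xi_i)F'(\xi_j)\,d\Gamma\le C(s_is_js_k^n)^{2/7}\|F\|_{7/5}\|F'\|_{7/5}.
\end{equation}
Indeed, fix $\rho_i$ and $\rho_j$. The kernel in the angular variables is bounded, and it vanishes unless the angle between $\xi_i$ and $\xi_j$ lies in an interval of length $Cs_k$. It has norm $O(1)$ from $L_1$ to $L_\infty$, and norm $O(s_k)$ from $L_{n/(n-1)}$ to $L_n$. For $n=2$ the latter is Young's inequality. For $n=3$ it is the classical $L_{3/2}\to L_3$ bound for averages over circles on $S^2$ with radius away from $0$ and $\pi$; see \cite{Littman} and \cite[Ch.~XI]{Stein}. Interpolation and H\"older's inequality in $\rho_i,\rho_j$ give \eqref{pair}.

Now write
\[
f_1f_2f_3=\big(f_1^{5/3}f_2^{10/7}\big)^{3/10}\big(f_1^{5/3}f_3^{10/7}\big)^{3/10}\big(f_2^{10/7}f_3^{10/7}\big)^{2/5}.
\]
By H\"older's inequality and \eqref{pair},
\[
\Lambda\le Cs_1^{(4n+6)/35}(s_2s_3)^{(3n+7)/35}\|f_1\|_{7/3}\|f_2\|_2\|f_3\|_2 .
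\]
The bounds on $Q$ and on $\hat w$ give
\[
\|f_i\|_2\le C(\eps/s_i)V^{1/2},\qquad\|f_1\|_{7/3}\le CK^{-1/7}(\eps/s_1)^{6/7}V^{4/7}.
\]
The sums over the shells are therefore convergent geometric series. Their total is at most $CK^{-1/7}\eps^{2(n+2)/7}V^{11/7}=CK^{-1/7}V$, which is \eqref{tri}.\hfill$\square$

\subsection{Proof of Lemma \ref{L:ST}}\label{A:ST}

We glue estimates on simpler cones by means of a local energy bound. This scheme is familiar from Strichartz estimates \cite{StT}; for spectral cluster bounds on polygons see \cite{BFM}.

Put $m(u)^2=\|u\|_2\|(A-1)u\|_2\le M[u]$. We prove that
\begin{align}
\|u\|_p&\le Cm(u),\label{a}\\
\Big|\int u_1u_2u_3\Big|&\le C\|u_1\|_\infty^\theta\,m(u_1)^{1-\theta}m(u_2)m(u_3)\qquad(n=5),\label{b}
\end{align}
the latter for all sufficiently small $\theta\ge0$. We use three known facts.
\begin{itemize}
\item Carlson's inequality: $(\int|a|\,dt)^2\le2\pi\|a\|_2\|(t-t_0)a\|_2$.
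\item $\int_0^tJ_\mu(s)^2s\,ds\le C\min\{t,t^2\}$ uniformly in $\mu\ge0$. This follows from $|J_\mu|\le1$ and $J_\mu(s)^2\le\frac2\pi|s^2-(\mu^2-\frac14)_+|^{-1/2}$; see \cite{Kr}.
\item Let $B$ be the Neumann Laplacian on a convex domain in a Euclidean space or a sphere, and let $\phi\in C_0^\infty(\R)$. The kernel of $\phi(h^2B)$ is bounded by $C_N|\mathcal B_h(x)|^{-1}(1+d(x,y)/h)^{-N}$ for all $N$, where $\mathcal B_h(x)$ is the ball in the domain. It is H\"older continuous on the scale $h$ with the same majorant, and its integral is $\phi(0)$ \cite[Section 3]{KP}. The constants do not depend on the domain, since the doubling and Poincar\'e constants of convex domains depend only on the dimension.
\end{itemize}

\emph{Step 1: reductions.} We have $\|u^\sharp\|_{W^1_2}\le Cm(u)$, so $\|u^\sharp\|_q\le Cm(u)$ for $2\le q\le\frac{2n}{n-2}$. Once \eqref{a} is known, the terms of \eqref{b} containing a factor $u_i^\sharp$ follow from H\"older's inequality: put that factor in $L_q$ with $q$ near $\frac52$ and the others in $L_{10/3}$, and interpolate the part of $u_1$ with $L_\infty$. So it suffices to treat $u^\flat$ and $u_i^\flat$.

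Write the cone as $\mathcal K\times\R^{n-k}\ni(x',y)$, where $\mathcal K\subset\R^k$ contains no line. We use induction on $k$.

The cases $k\le1$ reduce to $\R^n$ by reflection. There $u^\flat$ is a superposition of Fourier extensions from spheres. The Stein--Tomas theorem \cite[Ch.~IX]{Stein} and Carlson's inequality in the radius give $\|u^\flat\|_q\le Cm(u)$ for all $q\ge p_n$. For \eqref{b}, split the frequencies into small caps. Only caps at mutual angles near $2\pi/3$ interact. For two such caps, the product of the extensions of $L_2$ functions lies in $L_q$ for $q>\frac{n+2}n$, by the bilinear restriction theorem \cite{Tao,Lee}. Hence $\|u_2u_3\|_q\le Cm(u_2)m(u_3)$ for $q>\frac75$. We pair this with $\|u_1\|_{3/(1-\theta)}\le\|u_1\|_\infty^\theta\|u_1\|_3^{1-\theta}$, noting that $p_5=3$.

\emph{Step 2: local energy.} Let $k\ge2$ and $Y=\mathcal K\cap S^{k-1}$. The Neumann Laplacians $A'$ on $\mathcal K$ and $A_Y$ on $Y$ commute with each other and with $A$. Use smooth dyadic partitions to write $u^\flat=\sum u_{\lambda\nu}$, where $\sqrt{A'}\asymp\lambda\le2$ and $\sqrt{A_Y}\asymp\nu\ge1$. The term $\nu=1$ also contains the lower spectrum of $A_Y$. Then
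\[
\sum m(u_{\lambda\nu})^2\le Cm(u)^2,\qquad\|u_{\lambda\nu}\|_\infty\le C\|u\|_\infty .
\]
For $v=u_{\lambda\nu}$ we claim that
\begin{equation}\label{LE}
\int_{|x'|<r}|v|^2\le C\min\{r/\lambda,r^2\}\,m(v)^2,\qquad\int_{|x'|<r}|\nabla_{x'}v|^2\le C(1+\lambda r)\,m(v)^2,
\end{equation}
with $C$ independent of the cone. Separate variables, with $\rho=|x'|$ and eigenfunctions $Y_j$ of $A_Y$:
\[
v=\sum_jY_j\,\rho^{1-k/2}\iint e^{iy\cdot\eta}J_{\mu_j}(\xi\rho)\,a_j(\xi,\eta)\,\xi\,d\xi\,d\eta,\qquad\mu_j\ge0 .
\]
For fixed $j$ and $\eta$ apply Minkowski's inequality in $\xi$, the Bessel bound, and Carlson's inequality with $t=\xi^2$, $t_0=1-|\eta|^2$. Summing over $j$ and $\eta$ by the Cauchy inequality gives the first estimate. The second follows by integration by parts against a cut-off in $|x'|$, using the first estimate for $v$ and for $\lambda^{-2}A'v$.

\emph{Step 3: localization.} Let $Z_1=\{|x'|<2\}$ and $Z_r=\{r\le|x'|<2r\}$ for $r=2,4,\dots$ Cover $\overline{\mathcal K}\cap\{1\le|x'|\le2\}$ by finitely many small balls, each meeting only the facets through its center. Take all their dilations by $2^l$, $l\ge0$, and add the ball $|x'|<2$. Radial bumps on these balls satisfy the Neumann condition. Normalizing them, we get functions $\chi(x')$ with $\sum\chi^3=1$, $\partial_{\mathbf n}\chi=0$, and $|\nabla^j\chi|\le Cr^{-j}$ on $Z_r$.

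If $\chi$ meets $Z_r$, then by \eqref{LE}, with norms on the right taken over $|x'|<Cr$,
\begin{equation}\label{cut}
m(\chi v)^2\le m(v)^2+C\|v\|_2\big(r^{-1}\|\nabla_{x'}v\|_2+r^{-2}\|v\|_2\big)\le Cm(v)^2 .
\end{equation}
Except for the central ball, $\chi v$ is a function on a cone with smaller $k$, and the induction hypothesis applies. On the central ball we use \eqref{LE} for $v$ and $\nabla_yv$, and the Sobolev inequality. Thus
\begin{equation}\label{zone}
\|v\|_{L_p(Z_r)}\le Cm(v).
\end{equation}

\emph{Step 4: a pointwise gain.} For some $\gamma>0$,
\begin{equation}\label{gain}
|v|\le C\big(\lambda\min\{r/\nu,\nu/r\}\big)^\gamma m(v)\qquad\text{on }Z_r .
\end{equation}
This is a geometric mean of the following three bounds.

First, $v=\phi(A'/\lambda^2)\phi(-\Delta_y)v$ for a suitable $\phi$, and a ball of radius $1/\lambda$ meets at most $C\log(4/\lambda)$ of the sets $Z_r$. By the kernel bound and \eqref{zone},
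\[
\|v\|_\infty\le C\lambda^{k/p}\log(4/\lambda)\,m(v).
\]
Since also $v=\phi(A)v$, the function $v$ has a H\"older norm at most $Cm(v)$, with some exponent $\gamma_0>0$.

Second, for $\nu\ge2$ the function $v$ is reproduced by a kernel on $Y$ of width $1/\nu$ and integral zero. H\"older continuity gives $|v|\le C(r/\nu)^{\gamma_0}m(v)$ on $Z_r$.

Third, $\sup_Y|v|^p\le C\nu^{k-1}\int_Y|v|^p$. So by \eqref{zone} the integral of $|v|^p$ over a unit ball centered in $Z_r$ is at most $C(\nu/r)^{k-1}m(v)^p$. By H\"older continuity, $|v|\le C(\nu/r)^{\gamma_1}m(v)$ on $Z_r$ for some $\gamma_1>0$.

\emph{Step 5: summation.} For $\gamma'>0$ put
\[
a_r(u)=\sum_{\lambda,\nu}\big(\lambda\min\{r/\nu,\nu/r\}\big)^{\gamma'}m(u_{\lambda\nu}).
\]
By Young's inequality, $\sum_ra_r(u)^2\le Cm(u)^2$. Interpolate between \eqref{zone}, with a slightly smaller exponent, and \eqref{gain}. This gives $\|u^\flat\|_{L_p(Z_r)}\le Ca_r(u)$ for small $\gamma'$, and \eqref{a} follows.

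For \eqref{b}, let $v_i$ be a piece of $u_i^\flat$. The geometric mean of the three permutations of the induction hypothesis gives, for small $\theta_1>0$,
\[
\Big|\int\chi^3v_1v_2v_3\Big|\le C\prod_i\|\chi v_i\|_\infty^{\theta_1}\,m(\chi v_i)^{1-\theta_1}.
\]
On the central ball the same holds with $m(v_i)$ in place of $m(\chi v_i)$, by \eqref{LE} and \eqref{gain}. Use \eqref{cut} and \eqref{gain}, but estimate a power $\theta\le\theta_1/2$ of $\|\chi v_1\|_\infty$ by $C\|u_1\|_\infty^\theta$. After summing over the pieces, a cut-off meeting $Z_r$ contributes at most
\[
C\|u_1\|_\infty^\theta\,m(u_1)^{1-\theta}a_r(u_2)a_r(u_3).
\]
Summation in $r$ proves \eqref{b}.

\emph{Step 6: the pyramid.} At a point of $\overline{\Pi_\delta}$ other than the apex, the normals of the facets through that point are $O(\delta)$-close to an orthonormal system. So the coverings and the Sobolev constants, and hence all constants above, are uniform in small $\delta$.

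On $\C_\delta$ we have $k=n$ and $\lambda\asymp1$. The cells $\C_\delta\cap\{\rho<|x|<(1+\delta)\rho\}$ are uniformly bi-Lipschitz to cubes of side $\delta\rho$. If $u$ has zero spherical means, so do $u^\flat$, $u^\sharp$ and all the pieces. For such a function $v$, the Sobolev--Poincar\'e inequality on the cells gives
\[
\|v\|_{L_{2n/(n-2)}(|x|<r)}\le C\|\nabla v\|_{L_2(|x|<r)}
\]
uniformly in $\delta$ and $r$. Hence the bounds for $u^\sharp$ are uniform. By \eqref{LE}, for $v=u^\flat$ and for each piece $v$, the $L_q$-norm on $|x|<4/\delta$ is at most $C\delta^{-1/2}m(v)$ when $2\le q\le\frac{2n}{n-2}$. This region replaces the central ball.

For $r\ge1/\delta$, cover $Z_r$ with bounded overlap by balls of radii comparable to $\delta r$, in which $\C_\delta$ agrees with one of the other tangent cones. The computation \eqref{cut}, summed over these balls by the Cauchy inequality, now gives
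\[
\sum_\chi m(\chi v)^2\le C\delta^{-1}m(v)^2 .
\]
So \eqref{zone} holds with the constant $C\delta^{-1/2}$. Volumes of balls in $\C_\delta$ and in $Y$ lose at most a factor $\delta^{n-1}$, so \eqref{gain} holds with a fixed power of $1/\delta$. In Step 5, \eqref{gain} is raised to an arbitrarily small power, and the sum over $\chi$ is controlled because $3(1-\theta_1)\ge2$. Therefore, for every $\eta>0$,
\[
\|u\|_p\le C_\eta\delta^{-1/2-\eta}m(u),\qquad\text{and, if }n=5,\qquad|T[u]|\le C_\eta\delta^{-3/2-3\eta}m(u)^3 .
\]
It remains to take $\eta=\frac18$.\hfill$\square$

\end{document}
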